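\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\pos}{pos}

\title{Von Neumann's inequality for weighted shifts with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hartz proved that contractive multivariable weighted shifts with non-zero weights dilate to commuting unitaries.
  We remove the hypothesis on the weights. In three variables, the conclusion survives up to a similarity
  of universally bounded condition number, and in four variables it does not.
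  The scalar von Neumann inequality fails in three variables, and in six variables it fails with every constant.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $p$ in $d$ variables with scalar or matrix coefficients, let $\|p\|_\infty$ be its supremum norm
on the unit polydisc. A commuting tuple $T = (T_1,\ldots,T_d)$ of Hilbert space contractions is
\emph{polynomially bounded} if there is a constant $C$ with
\begin{equation}
  \label{eqn:vN}
  \|p(T)\| \le C \|p\|_\infty
\end{equation}
for all scalar $p$, and \emph{completely polynomially bounded} if one constant works for matrix coefficients of all sizes.
By theorems of Arveson and Paulsen, the second property holds if and only if $T$ is jointly similar to a tuple
which dilates to commuting unitaries, and then the similarity can be taken to have condition number at most $C$
\cite[Corollary 7.7 and Theorem 9.1]{Paulsen02}.

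Von Neumann's inequality is the scalar case of \eqref{eqn:vN} with $C=1$. It is true for $d \le 2$ \cite{Neumann51,Ando63}
and false for $d=3$ \cite{Varopoulos74,CD75}. For $d \ge 3$ and polynomials of degree $n$, one can take
$C = O((\log n)^{d-2})$ \cite{Hartz25}. Whether $C$ can be taken independent of $n$ was a long-standing problem, see \cite{HW26}.
A negative answer for $d=3$ is announced in the recent preprint \cite{Triples26}. We have not been able to consult its proof,
and nothing below depends on it.

Lubin and Shields \cite[Question 36]{Shields74} raised the question of von Neumann's inequality for weighted shifts.
In this note, a \emph{contractive $d$-variable weighted shift} is a commuting tuple on $\ell^2(\bN^d)$ of the form
\begin{equation*}
  T_j e_I = w_{I,j} e_{I + \varepsilon_j} \qquad (I \in \bN^d,\ 1 \le j \le d),
\end{equation*}
where $\varepsilon_j$ is the $j$-th unit vector and the $w_{I,j}$ are complex numbers of modulus at most $1$,
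\emph{which may be zero}. Hartz \cite{Hartz17} showed that if no weight vanishes, then $T$ dilates to commuting unitaries.
He also found a $3$-variable shift with some zero weights which has no such dilation. That example is completely polynomially bounded
and satisfies von Neumann's inequality, so it leaves open whether either property requires the hypothesis on the weights.
Subsequent work has treated invertible operator weights \cite{GKT19} and non-zero weights over the Euclidean ball \cite{DGK26,KM26}.

Our aim is to find out what is true for arbitrary weights. The positive result holds for a larger class.
Call a commuting tuple of contractions \emph{monomial} if there is an orthonormal basis
in which every $T_j$ has at most one non-zero entry in each row and each column.
This class contains all contractive weighted shifts, as well as the example of Crabb and Davie.

\begin{thm}
  \label{thm:main}
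  Let $T$ be a contractive $3$-variable weighted shift with arbitrary weights or, more generally, a monomial triple. Then
  \begin{equation*}
    \|p(T)\| \le 2^{11} \|p\|_\infty
  \end{equation*}
  for every matrix polynomial $p$. Hence $T$ is similar to a triple which dilates to commuting unitaries.
\end{thm}

The constant cannot be replaced by $1$, and the number of variables cannot be increased.

\begin{thm}
  \label{thm:examples}
  Each of the following exists:
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item a $3$-variable weighted shift with weights in $\{0,1,-1\}$ which violates von Neumann's inequality;
    \item a $4$-variable weighted shift with weights in $\{0,1,-1\}$ which is not completely polynomially bounded;
    \item a monomial $4$-tuple which is not polynomially bounded;
    \item a contractive $6$-variable weighted shift which is not polynomially bounded;
    \item for $D \ge 4$ and all large $n$, a contractive $2D$-variable weighted shift $T$ and a scalar polynomial $p \neq 0$
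      of degree at most $n$ with
      \begin{equation*}
        \|p(T)\| \ge c_D \Big( \frac{\log n}{\log \log n} \Big)^{(D-3)/2} \|p\|_\infty,
      \end{equation*}
      where $c_D > 0$ depends only on $D$.
  \end{enumerate}
\end{thm}

Thus the question of Lubin and Shields has a negative answer once zero weights are admitted, even if a constant is allowed.
Part (e) shows that the exponent in the upper bound of \cite{Hartz25} has to grow linearly in $d$, already for weighted shifts.
Since zero operators can be appended to a tuple, the two theorems give a sharp threshold.

\begin{cor}
  The following are equivalent for $d \ge 1$:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item every contractive $d$-variable weighted shift is similar to a tuple which dilates to commuting unitaries;
    \item every monomial $d$-tuple is polynomially bounded;
    \item $d \le 3$. \qed
  \end{enumerate}
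\end{cor}

We do not know whether contractive weighted shifts in four or five variables are always polynomially bounded.
We have made no attempt to optimize the constant $2^{11}$.

The threshold has a counterpart in combinatorics. Suppose that a graph is drawn in $\mathbb R^d$ so that disjoint edges span
disjoint axis-parallel boxes. Scott and Wood \cite{SW21} proved that its average degree is bounded if $d=3$,
and Tomon and Zakharov \cite{TZ21} deduced from a construction in \cite{BCSTT21} that this fails for $d=4$.
Part (b) uses the same kind of incidence graph as \cite{BCSTT21,TZ21}.

Section \ref{sec:prelim} collects some facts about monomial triples, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.
In Section \ref{sec:method}, we build weighted shifts from bipartite graphs and obtain parts (a) and (b) of Theorem \ref{thm:examples}.
Section \ref{sec:poly} supplies two lemmas about polynomials, from which the other three parts are derived in Section \ref{sec:scalar}.

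\section{Preliminaries about monomial tuples}
\label{sec:prelim}

Let $T$ be a monomial tuple on $\ell^2(X)$. We refer to the elements of $X$ as vertices.
Write $\sigma_j x = y$ if $T_j e_x$ is a non-zero multiple of $e_y$. The $\sigma_j$ are partially defined injections,
and $\sigma_i \sigma_j = \sigma_j \sigma_i$, with equality of domains. Write $x \preceq y$ if $y = \sigma^I x$ for some $I \in \bN^d$.

We call $T$ \emph{graded} if each vertex has a position $\pos x = (x_1,\ldots,x_d) \in \bZ^d$ such that
$\pos (\sigma_j x) = \pos x + \varepsilon_j$. Different vertices may have the same position. Positions are ordered coordinatewise.
Put $K(x,y) = \langle T^{\pos y - \pos x} e_x, e_y \rangle$ if $x \preceq y$, and $K(x,y) = 0$ otherwise.
Then $K(x,z) = K(x,y) K(y,z)$ for $x \preceq y \preceq z$. As the $\sigma_j$ commute and are injective,
\begin{equation}
  \label{eqn:box}
  \begin{aligned}
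    x \preceq y,\ x \preceq z,\ \pos y \le \pos z \quad &\Longrightarrow \quad y \preceq z, \\
    x \preceq z,\ y \preceq z,\ \pos x \le \pos y \quad &\Longrightarrow \quad x \preceq y.
  \end{aligned}
\end{equation}
Let
\begin{equation*}
  U(x) = \{ \pos y : x \preceq y\}, \qquad D(x) = \{\pos y : y \preceq x\}.
\end{equation*}
If one of these sets contains $I$, then it contains every lattice point between $I$ and $\pos x$.
A graded triple is \emph{saturated} if each of the sets $U(x)$ and $D(x)$ contains a point $I$ as soon as it contains the three points
\begin{equation*}
  (x_1,I_2,I_3), \quad (I_1,x_2,I_3), \quad (I_1,I_2,x_3).
\end{equation*}

\begin{lem}
  \label{lem:reduction}
  It is enough to prove Theorem \ref{thm:main} for saturated graded monomial triples on finite sets
  whose non-zero entries have modulus $1$.
\end{lem}

\begin{proof}
  For $t \in \mathbb R$, let $T(t)$ be obtained from $T$ by replacing each non-zero entry $w$ with $w |w|^{it-1}$.
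  This operation is multiplicative, so $T(t)$ is again a commuting monomial triple. For $0 < \rho \le 1$,
  the integral of $\rho^{it}$ against the Cauchy distribution is $\rho$. Hence, entry by entry,
  \begin{equation}
    \label{eqn:cauchy}
    p(T) = \int_{\mathbb R} p(T(t)) \frac{dt}{\pi (1+t^2)},
  \end{equation}
  and we may assume that all non-zero entries are unimodular.

  Let $S_1,S_2,S_3$ be the coordinate shifts on $\ell^2(\bZ^3)$. The triple $(T_j \otimes S_j)$ is monomial and graded,
  and the norm of $p$ at this triple is $\sup_{z \in \bT^3} \|p(z_1 T_1,z_2 T_2,z_3 T_3)\| \ge \|p(T)\|$.
  So we may assume that $T$ is graded. For a finite set $F \subset X$, the set of all $y$ with $x \preceq y \preceq z$
  for some $x,z \in F$ is finite and spans a semi-invariant subspace. So we may assume that $X$ is finite.

  Suppose that $\sigma_1 \sigma_2 x$, $\sigma_1 \sigma_3 x$ and $\sigma_2 \sigma_3 x$ are defined, but $\sigma_1 \sigma_2 \sigma_3 x$ is not.
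  Adjoin a new vertex $y$ at position $\pos x + (1,1,1)$. For $\{i,j,k\} = \{1,2,3\}$, set $T_i e_y = 0$ and
  \begin{equation*}
    T_i e_{\sigma_j \sigma_k x} = K(x,\sigma_j \sigma_k x)^{-1} e_y.
  \end{equation*}
  The only new entry of $T_i T_j$ takes $e_{\sigma_k x}$ to $K(x,\sigma_k x)^{-1} e_y$, and the same is true of $T_j T_i$.
  We thus get a larger monomial triple, whose compression to a co-invariant subspace is the old one.
  The same step can be applied to $T^*$. Neither step enlarges the smallest box containing all positions, and neither changes
  the number of orbits of $\sigma_1$, since the new vertex is attached to an existing orbit. The length of an orbit is bounded in terms of the box,
  so after finitely many steps, no further step is possible.

  The resulting triple is saturated. Indeed, suppose that $U(x)$ contains the three points associated with $I$, and argue by induction on $I$.
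  We may assume that $I_j > x_j$ for all $j$. Then $I - \varepsilon_j \in U(x)$ for all $j$ by the inductive hypothesis.
  If $I \notin U(x)$, a further step would be possible at the vertex $\succeq x$ with position $I - (1,1,1)$. The argument for $D(x)$ is dual.
\end{proof}

\begin{rem}
  If $T$ is a weighted shift with non-zero weights, in any number of variables, then each $T(t)$ is unitarily equivalent to the unweighted shift,
  so \eqref{eqn:cauchy} recovers Hartz's theorem. Reducing to unimodular weights is the strategy of \cite{Hartz17}, where it is carried out with
  the maximum principle. The positive definite kernel $e^{-|s-t|}$ behind \eqref{eqn:cauchy} is applied to weighted shifts
  by Kumar and Mal in the proof of \cite[Corollary 3.2]{KM26}.
\end{rem}

Until the end of Section \ref{sec:proof}, let $T$ be as in Lemma \ref{lem:reduction}.
A \emph{$k$-slice} is a connected component of the graph on $X$ which joins $x$ to $\sigma_j x$ for $j \neq k$.
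Its \emph{level} is the common $k$-th coordinate of its vertices. A $k$-slice $Y$ is \emph{above} $a$ if $\sigma_k^n a \in Y$
for some $n \ge 0$, and \emph{below} $b$ if $\sigma_k^{-n} b \in Y$ for some $n \ge 0$. At each level, there is at most one $k$-slice above $a$
and at most one below $b$. If $a \preceq b$ and the level lies in $[a_k,b_k]$, then both exist and they coincide. Here is the converse.

\begin{lem}
  \label{lem:slice}
  For every slice $Y$, there are unimodular functions $u_Y,v_Y$ on $X$ with the following property.
  If $Y$ is above $a$ and below $b$, and $\pos a \le \pos b$, then $a \preceq b$ and $K(a,b) = u_Y(a) v_Y(b)$.
\end{lem}

\begin{proof}
  A path in $Y$ consists of forward steps $\sigma_j$ and backward steps $\sigma_j^{-1}$ in two directions $j$.
  Its weight is the product of the corresponding entries of $T_j$ and $T_j^*$. The endpoints and the weight do not change if we interchange
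  two consecutive forward steps, interchange two consecutive backward steps, or cancel a step against its inverse.
  Shorten the path as far as possible in this way, and divide it into maximal runs of forward or backward steps.
  Adjacent runs have no direction in common. So if there are at least two runs, then all forward steps have one direction and all backward steps
  the other, and the positions of the endpoints are incomparable.

  Consequently, closed paths have weight $1$, so there is $g: Y \to \bT$ such that all paths from $x$ to $y$ have weight $g(y)/g(x)$.
  Moreover, if $x,y \in Y$ and $\pos x \le \pos y$, then $x \preceq y$. Applying this to $x = \sigma_k^n a$ and $y = \sigma_k^{-n'} b$, we obtain
  $a \preceq b$ and $K(a,b) = K(a,x) g(x)^{-1} \cdot g(y) K(y,b)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Call a vertex a \emph{source} if it is minimal for $\preceq$, and a \emph{sink} if it is maximal.
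The plan is to select at most eleven slices above each source and at most eleven slices below each sink,
in such a way that a source and a sink which are comparable always select a common slice.

A \emph{$1$-peak} is a vertex at which $\sigma_2$ and $\sigma_3$ are undefined. For every $1$-peak $m$ for which $\sigma_1^{-1} m$
is defined, choose as its \emph{parent} a $1$-peak $\pi(m) \succeq \sigma_1^{-1} m$ with first coordinate $m_1 - 1$.
This makes the $1$-peaks into a forest. By \eqref{eqn:box} and induction, if $\sigma_1^{-n} m$ is defined, then so is $\pi^n(m)$, and
\begin{equation}
  \label{eqn:ancestor}
  \sigma_1^{-n} m \preceq \pi^n(m).
\end{equation}
For each source $a$, choose a $1$-peak $z \succeq a$ with $z_1$ as large as possible, and put
\begin{equation*}
  P_1(a) = \{ \pi^n(z) : 0 \le n \le z_1 - a_1 \}.
\end{equation*}
By \eqref{eqn:ancestor}, all elements of this path are $\succeq a$. Define $P_2(a)$ and $P_3(a)$ by permuting the coordinates.
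The next lemma is the main place where we use that there are only three variables.

\begin{lem}
  \label{lem:paths}
  Let $a$ be a source. With at most two exceptions, every sink $b \succeq a$ belongs to $P_1(a) \cup P_2(a) \cup P_3(a)$.
\end{lem}

\begin{proof}
  We may assume that $\pos a = 0$. For $i \neq j$ and $t \varepsilon_i \in U(a)$, let
  \begin{equation*}
    \varphi_{ji}(t) = \max \{ u : t \varepsilon_i + u \varepsilon_j \in U(a) \}.
  \end{equation*}
  These functions are non-increasing. If $b \succeq a$ is a sink, then $\pos b + \varepsilon_j \notin U(a)$ for each $j$.
  By saturation, there is an index $i = \iota(j) \neq j$ with $b_j = \varphi_{ji}(b_i)$.

  Suppose that $\iota$ is injective, so that it is one of the two cyclic permutations. Then $b_1$ is a fixed point of a composition of
  three non-increasing functions. Such a fixed point is unique, and it determines $b_2$ and $b_3$. This accounts for at most two sinks.

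  Otherwise, $\iota$ takes some value twice, say $\iota(2) = \iota(3) = 1$. Let $m$ be the element of $P_1(a)$ with $m_1 = b_1$.
  Then $m_j \le \varphi_{j1}(b_1) = b_j$ for $j=2,3$, so $m \preceq b$ by \eqref{eqn:box}. Since $m$ is a $1$-peak, $m = b$.
\end{proof}

\begin{lem}
  \label{lem:levels}
  For $1 \le r \le 11$, there are an index $k_r \in \{1,2,3\}$ and partially defined integer valued functions $\alpha_r$ on the sources and
  $\beta_r$ on the sinks with the following property. Whenever $a$ is a source and $b \succeq a$ is a sink, there is $r$ such that
  \begin{equation*}
    a_{k_r} \le \alpha_r(a) = \beta_r(b) \le b_{k_r}.
  \end{equation*}
\end{lem}

\begin{proof}
  Two values of $r$ handle the exceptions in Lemma \ref{lem:paths}: take $k_r = 1$ and $\beta_r(b) = b_1$, and let the two numbers $\alpha_r(a)$ be the
  first coordinates of the exceptional sinks of $a$. By symmetry, it remains to handle all pairs with $b \in P_1(a)$ using three values of $r$.
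  We call them $r=1,2,3$ and take $k_r = r$.

  For a $1$-peak $m$, let $l(m)$ be the least $t$ with $(t,m_2,m_3) \in D(m)$. Go through the $1$-peaks in increasing order of their first coordinate,
  and \emph{mark} $m$ unless it has a marked proper ancestor with first coordinate at least $l(m)$. Let $h(m)$ be the first marked vertex among
  $m, \pi(m), \pi^2(m), \ldots$. By construction, $h(m)$ exists and $h(m)_1 \ge l(m)$. For a sink $b$, we may therefore define
  \begin{align*}
    \beta_1(b) &= h(b)_1, \\
    \beta_2(b) &= \min \{ t : (\beta_1(b), t, b_3) \in D(b) \}, \\
    \beta_3(b) &= \min \{ t : (\beta_1(b), b_2, t) \in D(b) \}.
  \end{align*}
  Clearly, $\beta_r(b) \le b_r$.

  Fix a source $a$. Since $l(m) \le a_1$ for all $m \in P_1(a)$, this path contains at most one marked vertex. If there is one, let $\alpha_1(a)$ be its first coordinate.
  Then $r=1$ works for all sinks $b \in P_1(a)$ with $h(b) \in P_1(a)$.

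  Let $W$ be the set of the remaining sinks in $P_1(a)$. On $W$, the function $h$ is constant, so $\beta_1$ has a constant value $\eta < a_1$.
  We claim that every $b \in W$ satisfies $\beta_2(b) > a_2$ or $\beta_3(b) > a_3$. If not, then $D(b)$ contains
  $(b_1,a_2,a_3)$, $(\eta,b_2,a_3)$ and $(\eta,a_2,b_3)$, and hence $(\eta,a_2,a_3)$ by saturation.
  In view of \eqref{eqn:box}, this contradicts the minimality of $a$.

  To finish, it suffices to show for $r=2,3$ that $\beta_r$ takes at most one value greater than $a_r$ on $W$, for this value can serve as $\alpha_r(a)$.
  Let $r=3$, say. Suppose that $b, c \in W$, where $c = \pi^n(b)$ and $t = \beta_3(c) > a_3$. By \eqref{eqn:ancestor}, the vertex $\sigma_1^{-n} b$,
  which has position $(c_1,b_2,b_3)$, precedes both $b$ and $c$. Thus $b_2 \le c_2$ and $b_3 \le c_3$, and by \eqref{eqn:box}, the sets
  $D(b)$ and $D(c)$ contain the same points $I \le (c_1,b_2,b_3)$. It follows that $(\eta,b_2,b_3) \in D(c)$ and
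  \begin{equation*}
    \beta_3(b) = \min \{ u : (\eta,b_2,u) \in D(c) \} \ge t.
  \end{equation*}
  On the other hand, $D(c)$ contains $(\eta,c_2,t)$ by definition of $t$, it contains $(\eta,b_2,c_3)$ because it contains $(\eta,b_2,b_3)$,
  and it contains $(c_1,b_2,t)$ because it contains $\pos a$. Saturation gives $(\eta,b_2,t) \in D(c)$. Therefore $\beta_3(b) = t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For each vertex $x$, choose a source $x^- \preceq x$ and a sink $x^+ \succeq x$. Let $\lambda_r(x)$ be the $k_r$-slice of level $\alpha_r(x^-)$ above $x^-$,
  and let $\mu_r(y)$ be the $k_r$-slice of level $\beta_r(y^+)$ below $y^+$, whenever these exist. These labels have two properties:
  \begin{enumerate}[(a)]
    \item If $x \preceq y$, then $\lambda_r(x) = \mu_r(y)$ for some $r$.
    \item If $\lambda_r(x) = \mu_r(y)$ and $\pos x \le \pos y$, then $x \preceq y$ and $K(x,y) = u_r(x) v_r(y)$, where $u_r,v_r$ are fixed unimodular functions.
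  \end{enumerate}
  Indeed, (a) follows from Lemma \ref{lem:levels}. In (b), Lemma \ref{lem:slice} gives $x^- \preceq y^+$, so $x \preceq y$ by \eqref{eqn:box}, and the factorization follows from
  the same lemma and the identity $K(x^-,y^+) = K(x^-,x) K(x,y) K(y,y^+)$.

  Discard the label $\lambda_r(x)$ if it does not equal $\mu_r(y)$ for any $y \succeq x$, and likewise for $\mu_r$. This preserves (a) and (b).
  If now $\lambda_r(x) = \lambda_r(x')$ and $\pos x = \pos x'$, then by (b), some $y$ satisfies $x \preceq y$ and $x' \preceq y$, so $x = x'$.
  Thus $\pos$ is injective on each fibre of $\lambda_r$, and similarly on each fibre of $\mu_r$.

  Let $E_r(x,y) = 1$ if $\lambda_r(x)$ and $\mu_r(y)$ are defined and equal, and let $E_r(x,y) = 0$ otherwise. Schur multiplication by $E_r$ extracts a family of blocks
  with disjoint rows and columns, so it is completely contractive. Let $p = \sum_I \widehat p(I) z^I$ be a matrix polynomial, with $\widehat p(I) = 0$ for $I \notin \bN^3$.
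  The entries of $p(T)$ are $K(x,y) \widehat p(\pos y - \pos x)$. By (b), the Schur product $E_r \circ p(T)$ has entries
  \begin{equation*}
    E_r(x,y) u_r(x) v_r(y) \widehat p(\pos y - \pos x).
  \end{equation*}
  Up to diagonal unitaries, each of its blocks is a submatrix of $p(S_1,S_2,S_3)$, where the $S_j$ are the unitary shifts on $\ell^2(\bZ^3)$.
  Hence $\|E_r \circ p(T)\| \le \|p\|_\infty$. Finally, (a) shows that
  \begin{equation*}
    p(T) = \sum_{r=1}^{11} (1 - E_1) \circ \cdots \circ (1 - E_{r-1}) \circ E_r \circ p(T),
  \end{equation*}
  so $\|p(T)\| \le \sum_{r=1}^{11} 2^{r-1} \|p\|_\infty \le 2^{11} \|p\|_\infty$.
\end{proof}

\section{A general method for constructing weighted shifts}
\label{sec:method}

A \emph{configuration} in $\bZ^d$ is a bipartite graph $G$ with vertex classes $A$ and $B$, together with a position in $\bZ^d$
for each vertex and a number $\kappa(a,b) \in \bT$ for each edge $ab$ (where $a \in A$, $b \in B$), subject to the following conditions:
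\begin{enumerate}[label=(C\arabic*)]
  \item $\pos a \le \pos b$ for each edge $ab$, and distinct neighbours of a vertex have distinct positions.
  \item If $a'b$, $ab$ and $ab'$ are edges and $\pos a' \le \pos b'$, then $a'b'$ is an edge and
    \begin{equation*}
      \kappa(a,b) \kappa(a',b') = \kappa(a,b') \kappa(a',b).
    \end{equation*}
\end{enumerate}
The \emph{vector} of an edge $ab$ is $\pos b - \pos a$. We call $G$ \emph{full} if every pair with $\pos a \le \pos b$ is an edge.
Condition (C2) is automatic if $a = a'$ or $b = b'$, so a full graph without $4$-cycles satisfies it for every $\kappa$.

\begin{lem}
  \label{lem:construction}
  Let $G$ be a finite configuration without isolated vertices. Then there are a monomial tuple $T$ and orthonormal families $(u_a)_{a \in A}$
  and $(v_b)_{b \in B}$ such that
  \begin{equation*}
    \langle T^I u_a, v_b \rangle =
    \begin{cases}
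      \kappa(a,b) & \text{if $ab$ is an edge with vector $I$}, \\
      0 & \text{otherwise}.
    \end{cases}
  \end{equation*}
  If $G$ is full, then $T \oplus 0$ is a contractive weighted shift. If $\kappa = \pm 1$, then the entries of $T$ lie in $\{0,1,-1\}$.
\end{lem}

\begin{proof}
  For $I \in \bZ^d$, let $G_I$ be the graph formed by the edges $ab$ with $\pos a \le I \le \pos b$. Let $X$ be the set of pairs
  $x = (I,\Gamma)$, where $\Gamma$ is a connected component of $G_I$, and put $\pos x = I$. By (C2), $\Gamma$ is a complete bipartite graph, say on $A_x \cup B_x$,
  and $\kappa$ has rank one on $A_x \times B_x$.

  Write $x \preceq y$ if $\pos x \le \pos y$ and the two components share an edge. In this case, $A_x \subset A_y$ and $B_y \subset B_x$.
  These inclusions show that $\preceq$ is transitive, and that either of $x,y$ is determined by the other one and its own position.
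  Moreover, if $x \preceq z$, then every position between $\pos x$ and $\pos z$ carries some $y$ with $x \preceq y \preceq z$, namely
  the component of a shared edge. Choose $a_x \in A_x$ for each $x$, and for $x \preceq y$, put
  \begin{equation*}
    K(x,y) = \kappa(a_x,b) / \kappa(a_y,b) \qquad (b \in B_y).
  \end{equation*}
  This does not depend on $b$, and $K(x,y) K(y,z) = K(x,z)$. It follows that there is a monomial tuple $T$ on $\ell^2(X)$ such that
  $T^I e_x = K(x,y) e_y$ if there is $y \succeq x$ at position $\pos x + I$, and $T^I e_x = 0$ otherwise.

  For $a \in A$, let $x(a)$ be the element of $X$ at $\pos a$ whose component contains $a$, and define $y(b)$ similarly. Both maps are injective by (C1),
  and $x(a) \preceq y(b)$ if and only if $ab$ is an edge. The vectors
  \begin{equation*}
    u_a = \frac{\kappa(a,b')}{\kappa(a_{x(a)},b')} e_{x(a)} \quad (b' \in B_{x(a)}), \qquad v_b = \kappa(a_{y(b)},b)^{-1} e_{y(b)}
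  \end{equation*}
  have the required property. If $G$ is full, then each $G_I$ has at most one component. So $\pos$ is injective on $X$, and a translate of it
  identifies $X$ with a subset of $\bN^d$.
\end{proof}

For a possibly infinite configuration $G$ and a scalar polynomial $p$, let $p[G]$ be the $B \times A$ matrix whose entry at an edge $ab$ is
$\widehat p(\pos b - \pos a) \kappa(a,b)$ and whose other entries are zero. Induced subgraphs of configurations are configurations. Hence
\begin{equation}
  \label{eqn:lower}
  \sup_T \|p(T)\| \ge \|p[G]\|,
\end{equation}
where $T$ ranges over the tuples which Lemma \ref{lem:construction} produces from finite induced subgraphs of $G$.
A direct sum of monomial tuples is monomial. Likewise, countably many weighted shifts, each with finitely many non-zero weights, can be placed
in disjoint boxes of $\bN^d$ to form a single weighted shift. For parts (b), (c) and (d) of Theorem \ref{thm:examples}, it therefore suffices to make the ratio
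$\|p(T)\| / \|p\|_\infty$ arbitrarily large with tuples from Lemma \ref{lem:construction}.

The first example is obtained by unrolling that of Crabb and Davie \cite{CD75} over a lattice.

\begin{proof}[Proof of Theorem \ref{thm:examples} (a)]
  Let $A$ be the set of $I \in \bZ^3$ with $I_1 + I_2 + I_3 = 0$ and $I_1 \equiv I_2 \equiv I_3 \pmod 3$, let $B = A + (1,1,1)$,
  and join $a$ to $b$ if $a \le b$. The edge vectors are $3 \varepsilon_1$, $3 \varepsilon_2$, $3 \varepsilon_3$ and $(1,1,1)$.
  For these vectors, $I \le I' + I''$ implies $I \in \{I',I''\}$, so there are no $4$-cycles. Let $\kappa = -1$ on edges with vector $(1,1,1)$
  and $\kappa = 1$ on the others, and let
  \begin{equation*}
    p = z_1^3 + z_2^3 + z_3^3 - z_1 z_2 z_3.
  \end{equation*}
  Then $p[G]$ is a sum of four translations, so it has norm $4$. If $|p(z)| = 4$ for some $z \in \bT^3$, then
  $z_1^3 = z_2^3 = z_3^3 = - z_1 z_2 z_3$, whence $(z_1 z_2 z_3)^3 = -(z_1 z_2 z_3)^3$. This is impossible, so $\|p\|_\infty < 4$. Now apply \eqref{eqn:lower}.
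\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} (b)]
  Let $m \ge 3$ and $A = \{0,\ldots,m-1\}^m$. For $a = (t_1,\ldots,t_m) \in A$, put
  \begin{equation*}
    f(a) = \sum_k t_k m^{k-1}, \quad g(a) = \sum_k t_k m^{m-k}, \quad \pos a = (f(a),-f(a),g(a),-g(a)).
  \end{equation*}
  Let $B$ be the set of lines in $A$, that is, of subsets obtained by fixing all digits but one. For $b \in B$, let $\pos b$ be the coordinatewise
  maximum of the positions of its points. Suppose that the $k$-th digit varies along $b$ and that $\pos a \le \pos b$.
  The first two coordinates force the digits of $a$ with index greater than $k$ to agree with those of $b$, and the last two do the same for the indices less than $k$.
  Thus $\pos a \le \pos b$ if and only if $a \in b$. The incidence graph is therefore full. It is $m$-regular and has no $4$-cycles.

  By a theorem of Marcus, Spielman and Srivastava \cite{MSS15}, the edges of any finite $m$-regular bipartite graph can be given signs $\kappa$
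  so that the signed adjacency matrix has norm at most $2 \sqrt{m-1}$. Let $p$ be the $B \times A$ matrix polynomial with entry $\kappa(a,b) z^{\pos b - \pos a}$ at each edge $ab$.
  On $\bT^4$, it differs from the matrix $\kappa$ by diagonal unitaries, so $\|p\|_\infty \le 2 \sqrt{m}$. With $T$ as in Lemma \ref{lem:construction},
  \begin{equation*}
    \langle p(T) (u_a)_{a \in A}, (v_b)_{b \in B} \rangle = m |A|.
  \end{equation*}
  Since $|A| = |B|$, we get $\|p(T)\| \ge m \ge \frac12 \sqrt m \|p\|_\infty$.
\end{proof}

\section{Two lemmas about polynomials}
\label{sec:poly}

For the scalar counterexamples, we will add up many polynomials of norm $1$, only a few of which are large at any given point.
This is arranged by a standard probabilistic argument of Salem--Zygmund type.

\begin{lem}
  \label{lem:peaks}
  Let $n \ge 1$ and $\tau > 1$. Let $f_1,\ldots,f_N$ be trigonometric polynomials on $\bT^\nu$ of degree at most $n$ in each variable, with
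  $\|f_s\|_\infty \le 1$ and $\|f_s\|_2 \le (N \tau)^{-1}$. Then there are $\omega_1,\ldots,\omega_N \in \bT^\nu$ such that
  \begin{equation*}
    \sum_{s=1}^N |f_s(\omega_s \zeta)| \le 1 + \frac{1 + \nu \log (4 \nu n N)}{\log \tau} \qquad (\zeta \in \bT^\nu).
  \end{equation*}
\end{lem}

\begin{proof}
  Choose the $\omega_s$ independently and uniformly, and denote the sum by $\Phi(\zeta)$. Since $\tau^t \le 1 + \tau t$ on $[0,1]$,
  the expectation of $\tau^{\Phi(\zeta)}$ is at most $(1 + 1/N)^N \le e$. Let $L = \lceil \pi \nu n N \rceil \le 4 \nu n N$, and consider
  the $L^\nu$ points whose coordinates are $L$-th roots of unity. For some choice of the $\omega_s$, we have $\tau^{\Phi} \le e L^\nu$ at all of them.
  By Bernstein's inequality, passing to the nearest such point changes $\Phi$ by at most $N \nu n \pi / L \le 1$.
\end{proof}

In four and six variables, this will only produce polynomials for which $\|p[G]\|$ and $\|p\|_\infty$ are comparable. We then lower the supremum norm by adding terms
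which $G$ does not see. The model is Paley's theorem on lacunary coefficients in its dual form, for which Fournier \cite{Fournier74} gave a recursive construction.
We need a qualitative version for several orderings at once.

For a finite set $S$, let
\begin{equation*}
  \Omega_\delta = \Big\{ \xi \in \bC^S : \sum_s |\xi_s| \le 1,\ \max_s |\xi_s| \le \delta \Big\}.
\end{equation*}
Given a linear order on $S$, call a polynomial in $\xi, \ol \xi$ \emph{admissible} if in each of its monomials $\xi^\mu \ol{\xi}{}^\nu$,
every $s$ with $\nu_s > 0$ strictly precedes some $t$ with $\mu_t > 0$.

\begin{lem}
  \label{lem:paley}
  For every $d \ge 1$ and $\epsilon > 0$, there is $\delta > 0$ such that for every finite set $S$ with $d$ linear orders, there is a polynomial $F$ in $\xi, \ol \xi$
  with the following properties:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item $|F| \le \epsilon$ on $\Omega_\delta$;
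    \item $F$ is admissible for each of the $d$ orders;
    \item $F - \sum_s \xi_s$ contains no monomial $\xi^\mu \ol{\xi}{}^\nu$ for which $\mu - \nu$ is a standard basis vector.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $K = (K_0,K_1,\ldots)$ be a sequence of positive numbers. Call a smooth function on $\bC^S$ \emph{$K$-tame} if for each $n$, its partial derivatives of order $n$
  in the real coordinates are bounded by $K_n$ on $\Omega_1$. No constant below depends on $S$.

  \emph{Step 1.} Let $S = \{1,\ldots,N\}$. Suppose that $\varphi: \bC \to \bC$ is smooth and bounded with bounded derivatives of all orders, and that
  $b_s,c_s$ are $K$-tame functions of $\xi_1,\ldots,\xi_{s-1}$. Define
  \begin{equation*}
    e_0 = 0, \qquad e_s = e_{s-1} + \xi_s b_s \varphi(e_{s-1}) + \ol{\xi_s} c_s.
  \end{equation*}
  We claim that all $e_s$ are $K'$-tame, where $K'$ depends only on $K$ and $\varphi$. The bound of order $0$ is clear. Let $\partial$ be a partial derivative
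  of order $n \ge 1$, and let $J$ be the set of the at most $n$ indices which it involves. If derivatives of lower order are already bounded, then the product and chain rules give
  \begin{equation*}
    |\partial e_s| \le (1 + C |\xi_s|) |\partial e_{s-1}| + C |\xi_s| + C 1_J(s).
  \end{equation*}
  Hence $|\partial e_s| \le C (1+n) \exp(C)$ on $\Omega_1$, which proves the claim.

  \emph{Step 2.} We show the following by induction on $q \ge 0$. For all $K$ and $\epsilon$, there is $\delta$ such that if $S$ carries $q$ orders and $f$ is $K$-tame,
  then there is a polynomial $g$, admissible for these orders, with $g(0) = f(0)$ and $|f-g| \le \epsilon$ on $\Omega_\delta$.
  If $q \ge 1$, then moreover no non-constant monomial of $g$ has $\mu = \nu$.

  For $q=0$, this is the Weierstrass theorem. For $q \ge 1$, identify $S$ with $\{1,\ldots,N\}$ by means of the $q$-th order. Let $a_s$ and $b_s$ be the values of
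  $\partial f/\partial \xi_s$ and $\partial f/\partial \ol{\xi_s}$ at $(\xi_1,\ldots,\xi_{s-1},0,\ldots,0)$. Applying Taylor's formula in one variable at a time, we obtain
  \begin{equation}
    \label{eqn:taylor}
    \Big| f - f(0) - \sum_s (\xi_s a_s + \ol{\xi_s} b_s) \Big| \le K_2 \sum_s |\xi_s|^2 \le K_2 \delta \quad \text{on } \Omega_\delta.
  \end{equation}
  Let $\eta = \epsilon/4$, and choose a smooth $\varphi$ with $|\varphi| \le 1$ and $\varphi(w) = w/\ol w$ for $|w| \ge \eta$. Put $e_0 = 0$ and
  \begin{equation*}
    e_s = e_{s-1} + \xi_s \ol{b_s} \varphi(e_{s-1}) - \ol{\xi_s} b_s.
  \end{equation*}
  Then $|e_s - e_{s-1}| \le 2 K_1 |\xi_s|$. If $|e_{s-1}| \ge \eta$, then $\ol{e_{s-1}} (e_s - e_{s-1})$ is purely imaginary, so
  $|e_s|^2 \le |e_{s-1}|^2 + 4 K_1^2 |\xi_s|^2$. Starting from the last index at which $|e_s| < \eta$, we find that
  \begin{equation*}
    |e_N|^2 \le (\eta + 2 K_1 \delta)^2 + 4 K_1^2 \delta \quad \text{on } \Omega_\delta.
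  \end{equation*}
  Let $H_s = a_s + \ol{b_s} \varphi(e_{s-1})$. The sum in \eqref{eqn:taylor} equals $\sum_s \xi_s H_s - e_N$, so for small $\delta$,
  \begin{equation*}
    \Big| f - f(0) - \sum_s \xi_s H_s \Big| \le 3 \eta \quad \text{on } \Omega_\delta.
  \end{equation*}
  By Step 1, $H_s$ is a $K''$-tame function of $\xi_1,\ldots,\xi_{s-1}$, where $K''$ depends only on $K$ and $\epsilon$. For small $\delta$, the inductive hypothesis
  yields polynomials $g_s$ in these variables and their conjugates, admissible for the first $q-1$ orders, with $|H_s - g_s| \le \eta$ on $\Omega_\delta$.
  Then $g = f(0) + \sum_s \xi_s g_s$ is as required. Indeed, each monomial of $\xi_s g_s$ has $\mu_s = 1$ and $\nu_s = 0$, and all its other indices precede $s$ in the $q$-th order.

  \emph{Step 3.} Enumerate $S$ in any way. Let $\chi: \bC \to [0,1]$ be smooth, with $\chi(0) = 1$ and $\chi(w) = 0$ for $|w| \ge \epsilon/3$. Put $e_0 = 0$ and
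  $e_s = e_{s-1} + \xi_s \chi(e_{s-1})$. By induction, $|e_s| \le \epsilon/3 + \delta$ on $\Omega_\delta$. By Step 1, we may apply Step 2 with $q=d$ to approximate $\chi(e_{s-1})$ to within
  $\epsilon/3$ by a polynomial $g_s$ in the variables with index less than $s$. Let $F = \sum_s \xi_s g_s$. Then (i) and (ii) hold for small $\delta$.
  If $\mu - \nu$ is a standard basis vector for a monomial of $\xi_s g_s$, then it is the $s$-th one, so this monomial comes from the constant term $g_s(0) = 1$. This proves (iii).
\end{proof}

The lemma will be used as follows. Let $\ell_1,\ldots,\ell_d: S \to \bN$ be injective, and let $F$ be the polynomial for the orders which they induce.
Let $R \ge 1/\delta$ and $Q \ge 10 \deg F$. Suppose that $p_s \in \bC[z_1,\ldots,z_d]$ satisfy
\begin{equation}
  \label{eqn:pieces}
  |p_s| \le 1, \quad \sum_s |p_s| \le R \quad \text{on } \bT^d, \qquad
  \operatorname{supp} \widehat{p_s} \subset \prod_{c=1}^d [Q^{\ell_c(s)}, 3 Q^{\ell_c(s)}].
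\end{equation}
On $\bT^d$, define
\begin{equation}
  \label{eqn:P}
  P = R \cdot F\big( (p_s/R)_{s \in S} \big).
\end{equation}
By (ii), the $c$-th coordinate of every frequency of $P$ is at least $Q^{\ell} - 3 (\deg F) Q^{\ell-1} \ge 0$ for some $\ell$.
Thus $P$ is an analytic polynomial, and $\|P\|_\infty \le \epsilon R$ by (i). We will also use the following consequence of (iii) and of the uniqueness of expansions in base $Q$:
if $n: S \to \bN$ is injective, then for every monomial $\xi^\mu \ol{\xi}{}^\nu$ of $F - \sum_s \xi_s$,
\begin{equation}
  \label{eqn:invisible}
  \sum_s (\mu_s - \nu_s) Q^{n(s)} \notin \{ Q^{n(t)} : t \in S\}.
\end{equation}

\section{Counterexamples to polynomial boundedness}
\label{sec:scalar}

\begin{proof}[Proof of Theorem \ref{thm:examples} (c)]
  Let $\epsilon > 0$, let $\delta$ be given by Lemma \ref{lem:paley} for $d=4$, and fix an integer $m \ge 1/\delta$. Let $S = \{1,\ldots,m\}^2$ and choose a bijection
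  $n: S \to \{1,\ldots,m^2\}$. For $s = (k,i)$, write $u = k+i$ and $v = k-i+m$, and put
  \begin{equation*}
    (L_1,L_2,L_3,L_4)(s) = (u, 2m-u, v, 2m-v), \qquad \ell_c = (m^2+1) L_c + n.
  \end{equation*}
  The $\ell_c$ are injective, so they determine a polynomial $F$. Let $Q \ge 10 \deg F$ be a large even integer, let $M = Q^{m^2+1}$, and define
  \begin{gather*}
    U_u = (M^u, M^{2m-u},0,0), \qquad V_v = (0,0,M^v,M^{2m-v}), \\
    I(s,t) = (2 Q^{n(s)} + t) U_u + (2 Q^{n(s)} - t) V_v \qquad (t \text{ odd},\ |t| < 2 Q^{n(s)}).
  \end{gather*}
  The $c$-th coordinate of $I(s,t)$ lies in $[M^{L_c(s)}, \frac12 M^{L_c(s)+1})$. In particular, these vectors are distinct.

  Let $A$ and $B$ be copies of $\bZ^4 \times \{1,\ldots,m\}$, with the first component as position. For $s = (k,i)$, join $(J,i) \in A$ to
  $(J + I(s,t),k) \in B$ by an edge with $\kappa = \theta_s^{-t}$, where $\theta_s \in \bT$ will be chosen below. Condition (C1) is clear.
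  To verify (C2), let $ab$, $a'b$ and $ab'$ have vectors $I = I(s,t)$, $I' = I(s',t')$ and $I'' = I(s'',t'')$, where $s = (k,i)$, $s' = (k,i')$ and $s'' = (k',i)$.
  The assumption $\pos a' \le \pos b'$ says that $I \le I' + I''$.
  \begin{itemize}
    \item Suppose that $i' \neq i$ and $k' \neq k$. Up to constants, the $L_c$ are the four functions $\pm k \pm i$, so one of them is smaller at both $s'$ and $s''$ than at $s$.
      Then $I_c > I'_c + I''_c$, a contradiction.
    \item Suppose that $i' = i$ and $k' \neq k$. Then $(t-t')(U_u - V_v) \le I''$. One of $L_1,L_2$ and one of $L_3,L_4$ is smaller at $s''$ than at $s$, so neither
      $U_u \le I''$ nor $V_v \le I''$. Hence $t = t'$ and $a' = a$. In the same way, $i' \neq i$ and $k' = k$ imply $b' = b$.
    \item Suppose that $s = s' = s''$. Then $t' + t'' - t$ is odd, and $I' + I'' - I \ge 0$ shows that its modulus is less than $2Q^{n(s)}$.
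      So $a'b'$ is an edge with vector $I(s,t'+t''-t)$, and the identity for $\kappa$ holds.
  \end{itemize}
  We thus have a configuration $G$. Let
  \begin{equation*}
    p_s = \frac1Q \sum_{t \text{ odd},\, |t| < Q} \theta_s^t z^{I(s,t)}, \qquad
    f_s(\zeta) = \frac1Q \sum_{t \text{ odd},\, |t| < Q} (\zeta_u \ol{\zeta_{2m+v}})^t \quad (\zeta \in \bT^{4m}).
  \end{equation*}
  As $\|f_s\|_2 = Q^{-1/2}$, Lemma \ref{lem:peaks} applies with $\tau = Q^{1/4}$ for large $Q$, and its bound tends to $1 + 16m$ as $Q \to \infty$.
  Put $\theta_s = \omega_{s,u} \ol{\omega_{s,2m+v}}$. Then $|p_s(z)| = |f_s(\omega_s \zeta)|$ on $\bT^4$, where $\zeta_u = z^{U_u}$ and $\zeta_{2m+v} = z^{V_v}$.
  So for large $Q$, \eqref{eqn:pieces} holds with $R = 18m$. Let $P$ be given by \eqref{eqn:P}.

  We claim that no frequency of $P - \sum_s p_s$ is an edge vector. A frequency which arises from $\xi^\mu \ol{\xi}{}^\nu$ is an integer combination of the $U_u$ and $V_v$
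  whose coefficients have modulus less than $M/2$ and sum $4 \sum_s (\mu_s - \nu_s) Q^{n(s)}$. Representations with coefficients of this size are unique,
  and the coefficients of $I(s,t)$ have sum $4 Q^{n(s)}$. So the claim follows from \eqref{eqn:invisible}.

  Therefore $P[G] = \sum_s p_s[G]$. This is an $m \times m$ block matrix in which every block is an average of translations of $\ell^2(\bZ^4)$, so its norm is $m$.
  Since $\|P\|_\infty \le 18 \epsilon m$ and $\epsilon$ was arbitrary, \eqref{eqn:lower} completes the proof.
\end{proof}

The configuration just used is not full. To obtain weighted shifts, we use a lattice which has many points in each of a family of boxes, but only the origin in the intersection of
any two of them. It is found by the usual averaging argument for good lattice points.

\begin{lem}
  \label{lem:lattice}
  Let $S$ be a set with $N$ elements and let $\rho \ge 9^D N^4$. For $s \in S$, let $h_s \in \bN^D$ have positive entries, and suppose that
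  \begin{equation*}
    \prod_{c=1}^D h_{s,c} = V, \qquad \max_c h_{s,c} \le \frac{V}{\rho^2}, \qquad \prod_{c=1}^D \min(h_{s,c},h_{t,c}) \le \frac{V}{\rho^2} \quad (s \neq t).
  \end{equation*}
  Then there are a full configuration $G$ in $\bZ^{2D}$ and polynomials $p_s$ such that:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item every edge vector has the form $(2 h_s + \lambda, 2 h_s - \lambda)$ with $s \in S$ and $\lambda \in \bZ^D$;
    \item the frequencies of $p_s$ have this form with $-h_s \le \lambda \le h_s$;
    \item $|p_s| \le 1$ and $\sum_s |p_s| \le 5 D \log V / \log \rho$ on $\bT^{2D}$;
    \item $\| \sum_s p_s[G] \| \ge \sqrt N$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose a prime $q \in [V/\rho, 2V/\rho]$. The union of the sets $[-4h_s,4h_s] \cap [-4h_t,4h_t]$ over $s \neq t$ contains fewer than
  $N^2 9^D V/\rho^2 \le q$ non-zero integer points, and none of them is zero modulo $q$. Each is orthogonal modulo $q$ to a random $g \in (\bZ/q\bZ)^D$ with probability $1/q$.
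  Hence for some $g$, the lattice $\Lambda = \{ \lambda \in \bZ^D : \lambda \cdot g \equiv 0 \pmod q\}$ contains none of them.
  Some coset of $\Lambda$ has at least $V/q$ points in $[0,h_s]$, so $\Lambda_s = \Lambda \cap [-h_s,h_s]$ has at least $\rho/2$ elements.

  Apply Lemma \ref{lem:peaks} to $f_s(\zeta) = |\Lambda_s|^{-1} \sum_{\lambda \in \Lambda_s} \zeta^\lambda$, with $n = V/\rho^2$ and $\tau = \rho^{1/4}$.
  Its bound is at most $1 + 4D \log V/\log \rho$. With the resulting $\omega_s \in \bT^D$, put
  \begin{equation*}
    p_s = |\Lambda_s|^{-1} \sum_{\lambda \in \Lambda_s} \omega_s^\lambda z^{(2h_s + \lambda, 2h_s - \lambda)}.
  \end{equation*}
  Then (ii) and (iii) hold.

  Let $A = \Lambda$ and $B = \Lambda \times S$, with $\pos \lambda = (\lambda,-\lambda)$ and $\pos(\mu,s) = (2h_s + \mu, 2h_s - \mu)$.
  Join all pairs with $\pos \lambda \le \pos(\mu,s)$, that is, with $\mu - \lambda \in [-2h_s,2h_s]$, and let $\kappa = \omega_s^{\lambda - \mu}$ on such an edge.
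  If two distinct points of $A$ are both joined to $(\mu,s)$ and to $(\mu',t)$, then $s=t$ by the choice of $\Lambda$, and the identity in (C2) holds. So $G$ is a full configuration
  which satisfies (i). Finally, $\sum_s p_s[G]$ is a column of $N$ averages of translations of $\ell^2(\Lambda)$, and thus has norm $\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} (d)]
  Let $\epsilon > 0$, let $\delta$ be given by Lemma \ref{lem:paley} for $d=6$, and fix an even integer $m \ge 1/\delta$. On $S = \{1,\ldots,m\}^2$, define
  \begin{equation*}
    \ell_1(i,j) = mi + j, \quad \ell_2(i,j) = m(j+1) - i, \quad \ell_3 = 5m^2 - \ell_1 - \ell_2, \quad \ell_{c+3} = \ell_c.
  \end{equation*}
  These functions are at least $m$, and they are injective; for $\ell_3$, use that $m-1$ and $m+1$ are coprime. Let $F$ be the associated polynomial.
  At two distinct points $s,t$, one of $\ell_1,\ell_2$ differs by at least $m$. This is clear for neighbouring points, and for the others it holds because $(\ell_1,\ell_2)$
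  multiplies Euclidean distances by $\sqrt{m^2+1}$. Since $\ell_1 + \ell_2 + \ell_3$ is constant, it follows that
  \begin{equation*}
    \sum_{c=1}^3 \min(\ell_c(s),\ell_c(t)) \le 5m^2 - m.
  \end{equation*}
  For large $Q \ge 10 \deg F$, Lemma \ref{lem:lattice} therefore applies with $D=3$, $h_{s,c} = Q^{\ell_c(s)}$, $V = Q^{5m^2}$ and $\rho = Q^{m/2}$.
  The polynomials $p_s$ satisfy \eqref{eqn:pieces} with $R = 150 m$. Let $P$ be given by \eqref{eqn:P}.

  A frequency $I$ of $P$ which arises from $\xi^\mu \ol{\xi}{}^\nu$ has $I_1 + I_4 = 4 \sum_s (\mu_s - \nu_s) Q^{\ell_1(s)}$, whereas an edge vector has
  $I_1 + I_4 = 4 Q^{\ell_1(t)}$ for some $t$. By \eqref{eqn:invisible}, $P[G] = \sum_s p_s[G]$. Thus $\|P[G]\| \ge m$ and $\|P\|_\infty \le 150 \epsilon m$.
  Since $G$ is full and $\epsilon$ was arbitrary, the result follows from \eqref{eqn:lower}.
\end{proof}

In eight or more variables, no correction terms are needed.

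\begin{proof}[Proof of Theorem \ref{thm:examples} (e)]
  Let $S = \{1,\ldots,m\}^{D-1}$, $\rho = 9^D m^{4D}$ and $V = \rho^{2Dm}$. Put $h_{s,c} = \rho^{2 s_c}$ for $c < D$, and define $h_{s,D}$ by $\prod_c h_{s,c} = V$.
  All entries are positive powers of $\rho^2$, so Lemma \ref{lem:lattice} applies. The polynomial $p = \sum_s p_s$ satisfies
  \begin{equation*}
    \|p\|_\infty \le 10 D^2 m, \qquad \|p[G]\| \ge m^{(D-1)/2}, \qquad \deg p \le 4DV.
  \end{equation*}
  As $\log V = O_D(m \log m)$, we may take $m$ of the order of $\log n / \log \log n$, and \eqref{eqn:lower} gives the assertion.
\end{proof}

\end{document}
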